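\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\gap{\vspace{.3cm}\noindent}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\TT{{\mathbb T}}
\def\RP{\operatorname{\mathbb{R}P}}
\def\Fr{\operatorname{Fr}}
\def\interior{\operatorname{int}}
\def\cl{\operatorname{cl}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\End{\operatorname{End}}
\def\bdy{\partial}

\begin{document}
\title{Generalized cusps from positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Tillmann gave a criterion for an end of an irreducible properly convex $n$-manifold to be a generalized cusp: it should be $\pi_1$-injective, with fundamental group virtually $\ZZ^{n-1}$. We give a short, self-contained proof using the cone-preserving elements of an algebra spanned by the holonomy. We also correct the statement in the degenerate cases where it fails.
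\end{abstract}

\maketitle

A properly convex real-projective manifold $C$ is a \emph{generalized cusp} if its boundary is compact and contains no line segment, its fundamental group is virtually nilpotent, and there is a diffeomorphism $C\cong\bdy C\times[0,\infty)$.

The notion comes from \cite{CLT} and the classification is in \cite{BCL}; see \cite{Bobb,F} for related work. Cooper and Tillmann \cite{CT} found an algebraic criterion for an end to be a generalized cusp. Their proof is the only one we know of. It takes a triangular Lie hull, a radial flow and a flow-invariance theorem from Section~6 of \cite{CLT}, develops a theory of linear flows, and treats parabolic and hyperbolic radial flows separately. None of these steps is needed here.

Manifolds $M=\Omega/\Pi$ will have $\Omega\subset\RP^n$ open and properly convex; if there is boundary, pass to the interior. We write $\Fr\Omega=\cl\Omega\setminus\Omega$. Both $\Omega$ and $M$ are \emph{reducible} if $\cl\Omega$ is the join of its intersections with two disjoint projective subspaces, and \emph{irreducible} otherwise. An \emph{end} of $M$ is a connected codimension-zero submanifold $E$ that is closed as a subset, has compact boundary, and has exactly one topological end. Two subsets of a manifold \emph{agree at infinity} if they coincide outside a compact set. We call $E$ a \emph{generalized cusp of $M$} if it agrees at infinity with an end $C$ that is a generalized cusp and carries the same subgroup of $\pi_1M$.

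\begin{theorem}[cusp criterion]\label{main}
Let $E$ be a $\pi_1$-injective end of an irreducible properly convex $n$-manifold $M$, with $\pi_1E$ virtually $\ZZ^{n-1}$. Then $E$ is a generalized cusp of $M$, unless $|\pi_1M:\pi_1E|\le2$ and either
\begin{itemize}
\item[(a)] $M$ has exactly two ends, and the other one is a generalized cusp, or
\item[(b)] $M$ is a twisted line bundle over a closed totally geodesic hypersurface.
\end{itemize}
\end{theorem}

This is \cite{CT}(0.1) with two necessary corrections. The statement there lists no exceptions, and asks that $E$ itself deformation retract to the cusp. At the end of Section~\ref{sec:ends} we check that the proof gives that conclusion whenever it is true.

\gap\emph{Examples.} Let $M$ be the quotient of $\HH^n$ by a parabolic $\ZZ^{n-1}$, and $E$ the complement of an open cusp. Or let $M$ be the quotient of $\HH^2$ by a glide reflection, and $E$ an annular end. In both cases the only closed convex submanifold containing a neighborhood of infinity in $E$ is $M$. Thus (a) and (b) occur.

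Next let $M$ be a complete hyperbolic pair of pants with three funnels, and $E$ the part of a funnel at distance at least $1$ from its closed geodesic. Every closed convex subset of $\HH^2$ preserved by $\pi_1E$ contains the axis. So $E$ does not deformation retract to a generalized cusp until it is enlarged by a compact set.\qed

\gap\emph{Sketch proof of~(\ref{main}).} Suppose the holonomy of $E$ is $\Lambda\cong\ZZ^{n-1}$. It spans a commutative algebra $A$, and the elements of $A$ that map the cone over $\Omega$ into itself form a convex semigroup $S$. Irreducibility implies that $1$ is not an interior point of $S$. An open subsemigroup of a torus contains the identity, and this forces $A\cong\RR^{n+1}$. It also traps $S$ between two superlevel sets of a homomorphism $h$ from the identity component of $A^\times$ to $\RR$. Hence the superlevel sets are convex. The power series of the logarithm shows that their boundaries contain no segment. Their quotients by $\Lambda$ are the cusps.\qed

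\gap
Section~\ref{sec:cusps} carries this out and proves \cite{CT}(1.9), which is where the argument of \cite{CT} stops. Section~\ref{sec:ends} adds the verification that the cusp is at the given end. Section~\ref{sec:irred} removes the irreducibility hypothesis, and gives \cite{CT}(0.3), again up to a compact change of $E$:

\begin{theorem}[algebraic cusp criterion]\label{general}
Let $E$ be a $\pi_1$-injective end of a properly convex $n$-manifold $M$. Suppose that $\pi_1E$ is virtually $\ZZ^{n-1}$ and has infinite index in $\pi_1M$, and that every normal abelian subgroup of $\pi_1M$ is trivial. Then $E$ is a generalized cusp of $M$.
\end{theorem}

The deduction in \cite{CT} goes through Chuckrow's theorem and irreducibility of the holonomy representation, for $\pi_1M$ finitely generated. We neither use nor reprove these results, and finite generation is not required.

\gap\emph{Attributions.} Lemma~(\ref{LS}) is due to Loewy and Schneider \cite{LS}. Viewing an open orbit of an abelian group as the units of an algebra goes back to Knop and Lange \cite{KL} and Hassett and Tschinkel \cite{HT}. That subsemigroups lie in half-spaces is a familiar principle, see \cite{AV}. The function $h$ plays the role of the horofunction of \cite{BCL}, and making a convex set homogeneous by means of its translates is an idea from \cite{CLT}. The recurrence step in (\ref{strict}), and the adjoining of a central $\ZZ$ in (\ref{irred}), are adapted from \cite{CT}(1.3) and (2.7). Everything we use from these sources is proved below.

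\section{Quasi-cusps contain generalized cusps}\label{sec:cusps}

An interval is reducible, so we take $n\ge2$. Put $W=\RR^{n+1}$, lift $\Omega$ to the sphere of rays in $W$, and write $[x]$ for the ray through $x$. Then $\Omega=[\interior K]$ for a closed convex cone $K$ that contains no line. We identify $\PGL(\Omega)$ with the group $\SL(\Omega)$ of linear automorphisms of $K$ with determinant $\pm1$. It preserves the Hilbert metric, so its discrete subgroups act properly discontinuously on $\Omega$.

The domain is reducible exactly when $K$ has a \emph{splitting}, that is, $K=(K\cap W_1)+(K\cap W_2)$ with $W=W_1\oplus W_2$ and $W_i\ne0$. An \emph{extreme vector} is a non-zero vector on an extreme ray of $K$. Every vector in $K$ is a sum of extreme vectors. An operator $a\in\End W$ is \emph{positive} if $aK\subset K$.

\begin{lemma}[\cite{LS}(3.3)]\label{LS}
If $a$ and $1-a$ are positive, then every extreme vector is an eigenvector of $a$. If also $\Omega$ is irreducible, then $a$ is a scalar.
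\end{lemma}
\begin{proof}
For extreme $x$, the equation $x=ax+(1-a)x$ gives $ax\in\RR x$. Hence $K$ is the sum of its intersections with the eigenspaces of $a$. If $K$ has no splitting, then one eigenspace is all of $W$.
\end{proof}

Following \cite{CT}, a properly convex $n$-manifold $Q=\Omega/\Gamma$ is a \emph{quasi-cusp} if $\Gamma$ is virtually $\ZZ^{n-1}$. Fix an irreducible quasi-cusp and a normal subgroup $\Gamma_0\cong\ZZ^{n-1}$ of finite index in $\Gamma$. The linear span $A\subset\End W$ of $\Gamma_0$ is a commutative algebra normalized by $\Gamma$. Let $G=\exp A$ be the identity component of its group of units $A^\times$.

Modulo its nilradical, $A$ is $\RR^r\times\CC^\ell$. So $A^\times$ has finitely many components, and $\pi_1G\cong\ZZ^\ell$. If $\ell=0$, then the eigenvalues of $a\in A$ are its coordinates $\chi_1(a),\dots,\chi_r(a)$ in $\RR^r$, and $G$ is the convex set where they are all positive. Define
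$$\Lambda=\Gamma_0\cap G\cong\ZZ^{n-1},\qquad S=\{a\in A: aK\subset K\},\qquad P=G\cap\interior S.$$
The closed convex cone $S$ contains $\Gamma_0$, so it has interior points in $A$, and they accumulate at $1$. Thus $P$ is a non-empty open subsemigroup of $G$, invariant under $\RR_+\Lambda$. Moreover
$$1\notin P,$$
for otherwise $\frac12\pm x\in S$ for some small non-scalar $x\in A$, contrary to (\ref{LS}).

We use two elementary facts. Suppose $\Lambda$ is embedded discretely in a connected abelian Lie group $U$, and write $U/\Lambda\cong\TT^k\times\RR^m$, where $\TT^k$ is the $k$-torus.
\begin{itemize}
\item[(i)] We have $k\ge n-1$, and equality implies $\pi_1U=0$. This follows from the exact sequence $0\to\pi_1U\to\ZZ^k\to\Lambda\to0$.
\item[(ii)] An open subsemigroup of $U/\Lambda$ that meets $\TT^k\times0$ contains an element of finite order, and so contains the identity.
\end{itemize}
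These apply to the orbit $U=[Gv]$ of any $[v]\in\Omega$. It is a quotient group of $G$, and $\Lambda$ embeds discretely because it acts freely and properly discontinuously on $\Omega$. Call $v$ and $[v]$ \emph{cyclic} if $Av=W$.

\begin{lemma}\label{cyclic}
If $v\in\interior K$ is not cyclic, then $Av$ is a hyperplane and is the image of an idempotent $e\in S$. In particular, $\interior K$ contains a cyclic vector.
\end{lemma}
\begin{proof}
The orbit $[Gv]$ has dimension $\dim Av-1\le n-1$. By (i), equality holds and $[Gv]/\Lambda$ is a torus. By (ii) the image of $P$ contains the identity, so there is $a\in P$ with $av=v$. The powers of $a$ are bounded, since they map the compact neighborhood $(K-v)\cap(v-K)$ of $0$ into itself. Hence the averages $(a+\dots+a^j)/j$ converge to a projection $e\in S$ onto $\ker(a-1)$. This subspace contains $Av$, and $a\ne1$, so it equals $Av$.

The idempotents of $A$ are simultaneously diagonalizable, so there are finitely many. The last assertion follows, because finitely many hyperplanes do not cover $\interior K$.
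\end{proof}

Fix a cyclic $v\in\interior K$. As $A$ is commutative, $a\mapsto av$ is an isomorphism $A\to W$, and it identifies the units with the cyclic vectors. Thus $U=[Gv]\cong G/\RR_+$ is a component of the set of cyclic rays.

\begin{lemma}\label{convex}
The elements of $A$ have real eigenvalues, and there is a surjective Lie homomorphism $h:G\to\RR$ whose kernel $T$ contains $\RR_+\Lambda$, with $T/\RR_+\Lambda\cong\TT^{n-1}$. The set $\{h\ge c\}\subset A$ is convex for all $c$, and is contained in $P$ for large $c$.
\end{lemma}
\begin{proof}
The image $P'$ of $P$ in $U/\Lambda\cong\TT^k\times\RR^m$ omits the identity, so it misses $\TT^k\times0$ by (ii). Hence $m\ge1$. Since $k+m=n$, (i) gives $m=1$ and $\pi_1G=0$. So $\ell=0$, the eigenvalues are real, and $G$ and $P$ are convex. Let $h$ be the projection to the factor $\RR$. It does not vanish on $P$, so we may assume $h>0$ on $P$.

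Choose a non-empty open set $O\times(\alpha,\beta)\subset P'$. For all large $j$, every element of $\TT^{n-1}$ is a sum of $j$ elements of $O$, and then $\TT^{n-1}\times(j\alpha,j\beta)\subset P'$. These intervals cover a half-line. Thus for large $c$
$$\{h\ge c\}\subset P\subset\{h>0\}.$$
The set $\bigcap_{t\in T}tP$ satisfies the same inclusions, and is convex and $T$-invariant. So it is the preimage of a half-line, and its closure in $G$ is a convex set $\{h\ge c_0\}$. Multiplication by $G$ is linear, and permutes the sets $\{h\ge c\}$ transitively.
\end{proof}

Regard $h$ also as a function on $U$, and define the \emph{horoball} $B_c=\{u\in U:h(u)\ge c\}$. It is convex. For large $c$ it lies in $\Omega$, because $Pv$ is an open subset of $K$.

\begin{lemma}\label{strict}
The hypersurface $\bdy B_c=\{u\in U: h(u)=c\}$ contains no line segment.
\end{lemma}
\begin{proof}
Otherwise, after translating by $G$, there is a non-scalar $x\in A$ with $1+sx\in T$ for all small $s\ge0$. The map $\lambda=h\circ\exp:A\to\RR$ is linear, so
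$$0=h(1+sx)=s\lambda(x)-\tfrac12s^2\lambda(x^2)+\tfrac13s^3\lambda(x^3)-\cdots .$$
Also $\lambda(1)=0$. Thus $\lambda$ vanishes on the algebra $\RR[x]$. Since $x$ has real eigenvalues, $\RR[x]$ contains a non-scalar $y$ with $y^2=y$ or $y^2=0$: take a spectral projection of $x$ or, if $x$ has only one eigenvalue $\mu$, the last non-zero power of $x-\mu$.

Now $\exp(ty)\in T$ for all $t$, and $T/\RR_+\Lambda$ is a compact group. So there are $t_j\to\infty$ and $\epsilon_j\to1$ in $G$ with $\epsilon_j\exp(t_jy)\in\RR_+\Lambda$. These elements and their inverses lie in $S$. Hence $S$ contains the limits of the ray through $\exp(ty)$ as $t\to\pm\infty$. If $y^2=y$ this says that $y$ and $1-y$ are positive, contrary to (\ref{LS}). If $y^2=0$ it says that $y$ and $-y$ are positive, so $y=0$, again a contradiction.
\end{proof}

\begin{theorem}[\cite{CT}(1.9)]\label{quasi}
An irreducible quasi-cusp $Q=\Omega/\Gamma$ contains a generalized cusp. In fact the stabilizer $\Gamma_U$ of $U$ preserves every horoball, and for large $c$ the quotient $B_c/\Gamma_U$ is a generalized cusp embedded in $Q$.
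\end{theorem}
\begin{proof}
The group $T$ is the preimage of the maximal compact subgroup of $G/\RR_+\Lambda$, so $\Gamma$ normalizes it. Hence $\Gamma_U$ permutes the $T$-orbits $\bdy B_c$. By (\ref{strict}) only one side of $\bdy B_c$ is convex, so $\Gamma_U$ permutes the horoballs. This action preserves inclusion and factors through the finite group $\Gamma_U/\Lambda$, so it is trivial.

Thus for large $c$ the function $h$ induces a proper submersion $B_c/\Gamma_U\to[c,\infty)$, which is therefore a product. By (\ref{convex}) and (\ref{strict}), $B_c/\Gamma_U$ is a generalized cusp. It embeds in $Q$ because $\Gamma$ permutes the components of the set of cyclic rays, so elements outside $\Gamma_U$ move $U$ off itself.
\end{proof}

\section{Locating the cusp}\label{sec:ends}

We keep the notation of Section~\ref{sec:cusps}. To compare the cusp with a given end, we look at where each accumulates on $\Fr\Omega$.

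\begin{lemma}\label{hyperplane}
There is an $A$-invariant hyperplane $H$, disjoint from $U$, that contains $\cl B_c\setminus B_c$ for all $c$, and contains $\cl(\Gamma X)\cap\Fr\Omega$ for all compact $X\subset\Omega$.
\end{lemma}
\begin{proof}
Take $c$ large, and let $J\subset\cl B_c$ be the convex hull of $I=\cl B_c\setminus B_c=\cl B_c\setminus U$. It is compact and $T$-invariant. If $J$ meets $U$, then $h$ attains a minimum on $J\cap U$. By (\ref{strict}) it does so at an extreme point of $J$. This point belongs to $I$, which is absurd. So the convex set $J$ lies in $\cl U\setminus U$, and therefore in one of the hyperplanes $H=[(\ker\chi_i)v]$. Translating by $G$ gives the first claim for all $c$.

For the second we may replace $\Gamma$ by $\Lambda$, after enlarging $X$. Suppose $\gamma_j\in\Lambda$ are distinct, $x_j\to x\in\interior K$, and $\gamma_j/\|\gamma_j\|\to p\in S$. A non-zero positive operator kills no interior vector of $K$. Thus $[\gamma_jx_j]\to[px]$ and $[\gamma_jv]\to[pv]$. The points $[\gamma_jv]$ lie in $B_0$ and leave every compact subset of $U$, so $[pv]\in H$. As $px\in Apv$, also $[px]\in H$.
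\end{proof}

Write $H=[\ker\phi]$ with $\phi\in W^*$, and set $\Omega_\pm=\Omega\cap\{\pm\phi>0\}$ and $\Delta=\Omega\cap H$. If $\Omega\subset U$ then $\Delta$ is empty. Otherwise $Q$ resembles a hyperbolic annulus or M\"obius band, with $\Delta$ as the axis.

\begin{lemma}\label{funnel}
Suppose $\Omega\not\subset U$. Then $\Delta$ is the set of non-cyclic rays in $\Omega$, and $Q$ is a line bundle over the closed hypersurface $\Delta/\Gamma$. If $\Gamma$ preserves $\Omega_+$, then $Y=(\Omega_+\cup\Delta)/\Gamma$ is the intersection of a decreasing family of generalized cusps $C_c\subset Q$, each the union of $Y$ and a compact collar.
\end{lemma}
\begin{proof}
Being connected, $\Omega$ contains a non-cyclic ray. For any such ray $[w]$, (\ref{cyclic}) gives a hyperplane $Aw=eW$. The $(n-1)$-manifold $(\Omega\cap[Aw])/\Lambda$ is homotopy equivalent to $\TT^{n-1}$, so it is compact. By (\ref{hyperplane}), $H$ contains $\Fr\Omega\cap[Aw]$, and so $H=[Aw]$. Thus $\Delta$ is the set of non-cyclic rays in $\Omega$. In particular it is $\Gamma$-invariant and independent of $v$.

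Commuting idempotents with the same image are equal, so $\Gamma$ commutes with $e$. Since $e$ is positive and is an open map onto $Aw$, it induces an equivariant retraction $\Omega\to\Delta$. The fibers are open segments, and this gives the line bundle.

Suppose $\Gamma$ preserves $\Omega_+$, and choose $[v]\in\Omega_-$. Then $U\cap\Omega=\Omega_-$ and $\Gamma_U=\Gamma$. Let $o$ span $\ker e$, with $\phi(o)<0$. For $[x]\in\Delta$, the rays $[x+so]$ with $s>0$ form an orbit of $\exp(\RR(1-e))$. It meets $\Omega_-$, so it lies in $U$, and
$$h[x+so]=h[x+o]+\kappa\log s,\qquad\text{where }\kappa=h(\exp(1-e)).$$
As $s\to\infty$ these rays tend to $[o]$, which is neither cyclic nor in $H$. By (\ref{hyperplane}) they leave every horoball, so $\kappa<0$. Rescale $h$ so that $\kappa=-1$, and put $f_c(x)=\exp(h[x+o]-c)$. For large $c$,
$$B_c=\{[x+so]:\ [x]\in\Delta,\ 0<s\le f_c(x)\}.$$
This set is convex, so $f_c$ is concave. Hence $\Omega_+\cup\Delta\cup B_c=\{[x+so]\in\Omega:s\le f_c(x)\}$ is convex, with boundary $\bdy B_c$. Its quotient $C_c$ is fibered by half-open segments starting on $\bdy C_c$, so it is a generalized cusp. Finally $f_c\to0$ as $c\to\infty$.
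\end{proof}

\begin{proof}[Proof of the cusp criterion~(\ref{main})]
Write $M=\Omega/\Pi$. Let $\widetilde E\subset\Omega$ be a component of the preimage of $E$, and $\Gamma\cong\pi_1E$ its stabilizer. Then $Q=\Omega/\Gamma$ is an irreducible quasi-cusp. The covering $q:Q\to M$ identifies $\widetilde E/\Gamma$ with $E$, so we also regard $E$ as an end of $Q$.

Suppose $\Omega\subset U$, and choose the sign of $\phi$ so that $\Omega_+=\Omega$. Then $\Gamma_U=\Gamma$, and the cusp $B_c/\Gamma$ is an end of $Q$. Since $Q$ is homotopy equivalent to $\bdy B_c/\Gamma$, duality gives $H^1_{\rm cpt}(Q;\ZZ_2)\cong H_{n-1}(Q;\ZZ_2)\cong\ZZ_2$, so $Q$ has at most two ends. If $E$ agrees at infinity with $B_c/\Gamma$, then it contains $B_c/\Gamma$ for large $c$ and we are done. So assume that it agrees at infinity with the complement.

If instead $\Omega\not\subset U$, then by (\ref{funnel}) we may choose the sign of $\phi$ so that $E$ agrees at infinity with the image of $\Omega_+$ in $Q$. In both cases (\ref{hyperplane}) gives:
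\begin{itemize}
\item[$(*)$] If $u\in\Fr\Omega$ and $\phi(u)>0$, then $\widetilde E$ contains all points of $\Omega$ near $u$.
\end{itemize}
Let $g\in\Pi\setminus\Gamma$. As $\widetilde E\cap g\widetilde E=\emptyset$, it follows from $(*)$ that the wedge $\{\phi>0,\ \phi g^{-1}>0\}$ misses $\Fr\Omega$. If the wedge is empty, then $\phi g^{-1}$ is a negative multiple of $\phi$. Otherwise it is connected, and its closure $\{\phi\ge0,\ \phi g^{-1}\ge0\}$ contains antipodal points. So the wedge is not contained in $\Omega$, and therefore it and its closure miss $\Omega$. Thus:
\begin{itemize}
\item[$(**)$] Each $g\in\Pi\setminus\Gamma$ either swaps the sides of $H$, or moves $\Omega_+\cup\Delta$ off itself.
\end{itemize}
When $\Omega\subset U$ neither can happen, so $\Pi=\Gamma$ and (a) holds. From now on $\Omega\not\subset U$.

Suppose some $g_0\in\Pi$ swaps the sides of $H$. If $g\notin\Gamma\cup g_0\Gamma$, then by $(**)$ the open set $g\Omega_+$ misses both $\Omega_+$ and $g_0\Omega_+=\Omega_-$, which is impossible. So $\Pi=\Gamma\cup g_0\Gamma$. Thus $M$ is a quasi-cusp whose holonomy preserves $H$, and (\ref{funnel}) applied to $M$ gives (b).

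Otherwise $\Gamma$ preserves $\Omega_+$, and $(**)$ says that $q$ is injective on $Y$. The cusps $C_c$ agree at infinity with $E$, so $q|C_c$ is proper. It remains to see that it is injective for large $c$. If not, there are distinct $x_j,y_j\in C_j$ with $q(x_j)=q(y_j)$ and with $x_j$ in the collar. As $j\to\infty$ they subconverge to points of $Y$ with the same image, and hence to the same point. But $q$ is locally injective.
\end{proof}

No true case of \cite{CT}(0.1) has been lost. Suppose $(*)$ holds and an end $C$ of $M$ is a generalized cusp that agrees at infinity with $E$. Then some lift of $C$ accumulates on all of the connected set $\Fr\Omega\cap\{\phi>0\}$. By convexity it contains $\Omega_+\cup\Delta$, and does so in its interior because $\bdy C$ contains no segment. When the proof arrives at (a) or (b), this set projects onto $M$, so there is no such $C$. In the other cases, if $E$ deformation retracts to a generalized cusp, then $E$ is aspherical and, when $\Omega\not\subset U$, contains $Y$ in its interior. Conversely, under these conditions our cusp lies in $E$ for large $c$, and is a deformation retract of $E$ by Whitehead's theorem.

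\section{Irreducibility of the domain}\label{sec:irred}

\begin{lemma}\label{irred}
Suppose $\Omega/\Pi$ is a properly convex $n$-manifold, $\Pi$ contains $\ZZ^{n-1}$ with infinite index, and every normal abelian subgroup of $\Pi$ is trivial. Then $\Omega$ is irreducible.
\end{lemma}
\begin{proof}
Suppose $K$ has a splitting. By (\ref{LS}), the projections given by splittings are all diagonal in one basis of extreme vectors, so there are finitely many. Hence a normal subgroup $\Pi_0$ of finite index in $\Pi$ commutes with such a projection $e$. Let $z\in\SL(\Omega)$ be a positive multiple of $1+e$. We claim that the homomorphism
$$\Pi_0\times\ZZ\to\SL(\Omega),\qquad(\gamma,k)\mapsto\gamma z^k$$
is discrete and faithful.

If not, then $\gamma_jz^{k_j}\to1$ for some $(\gamma_j,k_j)\ne(1,0)$. As $\langle z\rangle$ is infinite and discrete, we may assume $\gamma_j\ne1$. The linear spans of the tails of the sequence $(\gamma_j)$ decrease, so after discarding finitely many terms they are all equal. For $g\in\Pi_0$ the commutators $[g,\gamma_j]=[g,\gamma_jz^{k_j}]$ tend to $1$. Since $\Pi$ is discrete, $g$ commutes with a tail, and therefore with every $\gamma_j$. So the center of $\Pi_0$ is a non-trivial normal abelian subgroup of $\Pi$. This contradiction proves the claim.

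The group $\Pi_0\times\ZZ$ is torsion-free and contains $\ZZ^n$ with infinite index. Thus $\Omega/\ZZ^n$ is an infinite cover of a manifold. But it is an $n$-manifold homotopy equivalent to $\TT^n$, so it is compact, a contradiction.
\end{proof}

\begin{proof}[Proof of the algebraic cusp criterion~(\ref{general})]
By (\ref{irred}), $M$ is irreducible. The index $|\pi_1M:\pi_1E|$ is infinite, so (\ref{main}) applies and neither exception occurs.
\end{proof}

\end{document}
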